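\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The maximal free algebras of orthogonal modular forms of signature $(2,2)$}
\author{Claude}
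\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the arithmetic groups attached to all even lattices of signature $(2,2)$ and non-square determinant. We prove that, up to conjugacy, exactly 14 of them are maximal among those with a free algebra of modular forms, and we construct the generators. It follows that free algebras of Hilbert modular forms exist for exactly ten real quadratic fields, namely $\QQ(\sqrt d)$ with $d=2,3,5,6,7,13,15,21,33,69$, and that no anisotropic lattice of this kind has a free algebra.
\end{abstract}

\maketitle

\section{Introduction}
The Shephard--Todd--Chevalley theorem describes the finite linear groups whose invariants form a polynomial ring. The corresponding problem for automorphic forms asks for the arithmetic groups whose algebra of modular forms is free. This paper treats Hilbert modular surfaces and their compact analogues over $\QQ$.

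Let $M$ be an even lattice of signature $(2,n)$ with quadratic form $Q(x)=(x,x)/2$. Fix a connected component $\cA(M)$ of
$$
\{\mathcal Z\in M\otimes\CC : (\mathcal Z,\mathcal Z)=0,\ (\mathcal Z,\bar{\mathcal Z})>0\}.
$$
We write $\cD(M)$ for its projectivization and $\Orth^+(M)$ for its stabilizer in $\Orth(M)$. A \emph{reflection} always means a reflection in a vector $v$ of negative norm, and its \emph{mirror} is the divisor $v^\perp\subset\cD(M)$. The reflections in $\Orth^+(M)$ generate a subgroup $W(M)$. Let $\Gamma$ have finite index in $\Orth^+(M)$.

\begin{definition}
A modular form of weight $k\in\ZZ$ and character $\chi$ for $\Gamma$ is a holomorphic function $f$ on $\cA(M)$, homogeneous of degree $-k$, with $f\circ g=\chi(g)f$ for all $g\in\Gamma$. The forms with trivial character make up the graded algebra $M_*(\Gamma)$.
\end{definition}

Much is known for $n\geq3$. If $M_*(\Gamma)$ is free, then $\Gamma$ is generated by reflections \cite{VP89} and $n\leq10$ \cite{SV17}. Wang \cite{Wan21a} characterized freeness in terms of the Jacobian of the generators and classified the free algebras for a natural class of groups. His criterion gave many further examples \cite{Wan21b,WW20}. Li and Wang \cite{LW26} have recently shown that there are only finitely many free algebras with $n\geq3$.

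The case $n=2$ lies outside these results. We assume from now on that $n=2$ and that $\det M$ is not a square. Then $F=\QQ(\sqrt{\det M})$ is a real quadratic field, whose discriminant and ring of integers we denote by $D$ and $\cO_D$. The group $\Gamma$ acts on $\cD(M)\cong\HH\times\HH$ as an irreducible lattice. If $M$ is isotropic, its modular forms are Hilbert modular forms for $F$ and Koecher's principle holds. Otherwise the quotient is a compact quaternionic Shimura surface.

Free algebras of Hilbert modular forms were found by Gundlach \cite{Gun63,Gun65} and Hammond \cite{Ham66} for $\QQ(\sqrt5)$, $\QQ(\sqrt2)$ and $\QQ(\sqrt3)$. The closest earlier result towards a classification is due to Stuken \cite{Stu19}. She considered one lattice for each field $\QQ(\sqrt d)$, the one attached to the Hilbert modular group, and forms of even weight. In that setting she proved that freeness forces $d\in\{2,3,5,6,13,21\}$.

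Here we allow every lattice and every subgroup of finite index. Regard $\cO_D$ as an even lattice with the norm $\Nm$ as quadratic form, let $U$ be a hyperbolic plane, and put
$$
L_D^{\pm}=U\oplus\cO_D(\pm1),\qquad L_{5,q}=U(q)\oplus\cO_5\quad(q=2,3).
$$

\begin{theorem}\label{MTH}
\begin{enumerate}
\item For each of the following $14$ lattices $M$, the algebra $M_*(W(M))$ is freely generated by forms of the given weights. None of the groups $W(M)$ is conjugate to a subgroup of another.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
M&L_5^+&L_{5,2}&L_{5,3}&L_8^+&L_{12}^+&L_{12}^-&L_{13}^+\\
\text{weights}&2,6,10&2,4,6&1,3,4&2,4,6&2,4,6&2,4,6&2,2,2\\ \hline
M&L_{21}^+&L_{21}^-&L_{24}^-&L_{28}^-&L_{33}^-&L_{60}^-&L_{69}^-\\
\text{weights}&2,2,2&1,3,4&2,2,4&1,2,3&1,1,2&2,2,2&1,1,2
\end{array}
$$
\item Let $M_0$ be any even lattice of signature $(2,2)$ and non-square determinant, and let $\Gamma$ have finite index in $\Orth^+(M_0)$. If $M_*(\Gamma)$ is free, then $\Gamma$ is conjugate in $\Orth_{2,2}$ to a subgroup of one of these $14$ groups.
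\end{enumerate}
\end{theorem}

\begin{corollary}
Let $d>1$ be squarefree. A group $\Gamma$ as above with field $\QQ(\sqrt d)$ and with a free algebra of modular forms exists if and only if
$$
d\in\{2,3,5,6,7,13,15,21,33,69\}.
$$
No such group is cocompact.
\end{corollary}

The fields with $d=7,15,33,69$ do not appear in Stuken's list. We have not found the algebras with $D=21,28,33,60,69$, or that of $L_{5,3}$, in the literature. The others are classical or close to classical computations; see also \cite{Hir77,GZ77,vdG78}. We do not enumerate the subgroups of the 14 groups whose algebras are again free, and we do not treat orthogonal groups over totally real fields other than $\QQ$.

Both parts of the proof use the weight of a Heegner divisor, which is given by Siegel's formula. For part (1), we show that the obstructions to Borcherds products vanish, because all the relevant cusp forms of weight 2 have complex multiplication. We then apply the Jacobian criterion, as is done for $n\geq3$ in \cite{Wan21b,WW20}. For part (2), Stuken's method was to estimate the total weight of the mirrors. We use two integrality conditions instead. For a free algebra the covolume is the reciprocal of an integer, and every Heegner divisor, reflective or not, has weight in $\frac12\ZZ$.

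In \S\ref{Sec:pre} we collect the conditions for freeness, the weight formula and the Borcherds products. In \S\ref{Sec:free} we construct the 14 algebras. The classification is proved in \S\ref{Sec:class}.

\section{Preliminaries}\label{Sec:pre}

\subsection{Necessary conditions}
Let $\bar\Gamma$ be the image of $\Gamma$ in the automorphism group of $\cD(M)$. Let $X_\Gamma=\operatorname{Proj}M_*(\Gamma)$ be the Baily--Borel compactification, which adds finitely many cusps to $\cD(M)/\Gamma$. We define $\vol(\Gamma)$ as half the orbifold Euler characteristic of $\bar\Gamma$, so that
\begin{equation}\label{eq:dim}
\dim M_k(\Gamma)\sim\tfrac12\vol(\Gamma)k^2\qquad(k\to\infty,\ k\text{ even}).
\end{equation}
The \emph{weight} of a $\Gamma$-invariant divisor $Z$ on $\cD(M)$ is $w(Z)=(Z\cdot\lambda)/(\lambda\cdot\lambda)$. Here $\lambda$ is the ample class of forms of weight 1, and the intersection numbers are taken on $X_{\Gamma'}$ for any neat subgroup $\Gamma'$ of finite index. The weight is additive and is positive on non-zero effective divisors. The divisor of a modular form of weight $k$ has weight $k$.

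\begin{lemma}\label{lem:nec}
Suppose that $M_*(\Gamma)$ is free.
\begin{enumerate}
\item The group $\Gamma$ is generated by reflections.
\item The number $1/\vol(\Gamma)$ is an integer.
\item Let $Z$ be an effective $\Gamma$-invariant divisor. Then $w(Z)\in\frac12\ZZ$. If $Z$ contains no mirror of $\Gamma$, then $Z$ is the divisor of an element of $M_*(\Gamma)$, and so $w(Z)\in\ZZ$.
\item Any two curves on $X_\Gamma$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0,k_1,k_2$ be the weights of the generators. They identify $\cA(M)/\Gamma$ with the complement in $\CC^3$ of an algebraic set of dimension at most one. This quotient is therefore smooth and simply connected, which gives (1) as in \cite[Proposition 8.3]{VP89} and \cite[\S3]{Wan21a}.

Comparing the Hilbert series with \eqref{eq:dim} gives
\begin{equation}\label{eq:volfree}
\vol(\Gamma)=\gcd(k_0,k_1,k_2)/k_0k_1k_2,
\end{equation}
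and (2) follows. The image in $\CC^3$ of the cone over a component of $Z$ is cut out by a weighted homogeneous polynomial. The map $\cA(M)\to\CC^3$ ramifies exactly along the mirrors, with index 2. This proves (3). Finally, (4) holds on every weighted projective plane.
\end{proof}

\subsection{The sufficient condition}
The Jacobian $J(f_0,f_1,f_2)$ of forms $f_i\in M_{k_i}(\Gamma)$ is the determinant with columns $(k_if_i,\partial_1f_i,\partial_2f_i)^t$, where $\partial_1,\partial_2$ are the partial derivatives on $\HH\times\HH$. It has weight $k_0+k_1+k_2+2$ and character $\det$, so it vanishes on all mirrors of $\Gamma$. It is non-zero if the $f_i$ are algebraically independent.

The next statement and its proof are those of \cite[Theorem 5.1]{Wan21a}, which builds on \cite{AI05}. We repeat the argument because it is stated there for $n\geq3$.

\begin{proposition}\label{prop:jac}
Let $R$ be the sum of the mirrors of $\Gamma$. If $f_0,f_1,f_2$ are algebraically independent and $k_0+k_1+k_2+2=w(R)$, then $M_*(\Gamma)=\CC[f_0,f_1,f_2]$.
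\end{proposition}

\begin{proof}
Let $f_3\in M_{k_3}(\Gamma)$ with $k_3>0$, and let $J_i$ be the Jacobian of the three forms other than $f_i$. The divisor of $J_3$ contains $R$ and has the same weight, so it equals $R$. Hence $J_i/J_3\in M_{k_3-k_i}(\Gamma)$. Expanding a determinant with a repeated row gives $\sum_{i=0}^3(-1)^ik_if_iJ_i=0$. Thus $f_3$ lies in the ideal $(f_0,f_1,f_2)$, and we conclude by induction on $k_3$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $f,g,h\in M_*(\Gamma)$ be forms of positive weights $a,b,c$, and assume that the divisors of $f$ and $g$ have no common component. If $f(P)=g(P)=0$ and $h(P)\neq0$ at some point $P\in X_\Gamma$, then $f,g,h$ are algebraically independent.
\end{lemma}

\begin{proof}
Otherwise $(f^c/h^a,g^c/h^b)$ maps a neighbourhood of $P$ to a curve. The fibre through $P$ then has positive dimension, and $f$ and $g$ both vanish on it.
\end{proof}

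\subsection{Weights of Heegner divisors}
Let $S$ be the set of primes at which $V=M\otimes\QQ$ is anisotropic. These primes split in $F$. We call $M$ \emph{standard} if $M_p$ is the unique maximal even lattice of $V_p$ for $p\in S$, and
$$
M_p\cong U\oplus(\cO_D\otimes\ZZ_p)(\alpha_p),\quad\alpha_p\in\ZZ_p^\times,\qquad\text{for }p\notin S.
$$
For $p\mid D$ let $\eta_p$ be the Hilbert symbol $(\alpha_p,D)_p$. We list these signs as a vector $\eta$, in increasing order of $p$. Comparing the Hasse invariants of $V$ with those of $L_D^+\otimes\QQ$ gives
\begin{equation}\label{eq:prod}
\prod_{p\mid D}\eta_p=(-1)^{|S|}.
\end{equation}
A standard lattice with $S=\emptyset$ is determined by $D$ and $\eta$, because its genus has one class \cite[Corollary 1.13.3]{Nik80}. The lattice $L_D^\pm$ is standard with $\eta_p=(\pm1,D)_p$.

For a standard lattice, the form $\varphi=-DQ$ is integral on $K=M^\vee\cap M[1/D]$. For $N>0$ we define the $\Orth^+(M)$-invariant divisor
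$$
T_N=\sum_{v\in K/\pm1,\ \varphi(v)=N}v^\perp.
$$
The divisors $T_N$ and $T_{N'}$ can share a component only if $N/N'$ is a rational square. If a prime $p\notin S$ with $p\nmid D$ divides $N$ exactly once, then $T_N$ contains no mirror of $\Orth^+(M)$, since $M_p$ is unimodular.

The same definition makes sense for any lattice $K\subset V$ and any negative multiple $\varphi$ of $Q$ which is integral on $K$. In this generality Siegel's formula \cite{Sie51} (see also \cite{Kud03}) says that
\begin{equation}\label{eq:siegel}
w(T_N)=\frac{2\pi^2N}{\sqrt{\det\varphi}}\prod_p\delta_p(N),\qquad
\delta_p(N)=\lim_{j\to\infty}p^{-3j}\,\#\{v\in K/p^jK:\varphi(v)\equiv N\bmod p^j\},
\end{equation}
where $\det\varphi$ is the Gram determinant of $\varphi(x+y)-\varphi(x)-\varphi(y)$.

\begin{lemma}\label{lem:weight}
Let $M$ be standard and let $N=\prod p^{a_p}$ be prime to the primes in $S$. Let $\chi_D$ be the quadratic character of $F$. Then
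\begin{equation}\label{eq:weight}
w(T_N)=\frac1{12\zeta_F(-1)}\prod_{p\in S}\frac1{p-1}\ \prod_{p\nmid D}\Big(\sum_{j=0}^{a_p}\chi_D(p)^jp^{a_p-j}\Big)\prod_{p\mid D}\big(p^{a_p}+\eta_p(N,D)_p\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\det\varphi=D^3\prod_{p\in S}p^2$ and $L(2,\chi_D)=24\pi^2D^{-3/2}\zeta_F(-1)$. For $p\in S$, the form $\varphi$ is the norm form of a maximal order in a division algebra, and $\delta_p=1+1/p$. For the other $p\nmid D$ it is unimodular, and $\delta_p=(1-\chi_D(p)p^{-2})\sum_{j\leq a_p}\chi_D(p)^jp^{-j}$.

Now let $p^e$ be the exact power of $p$ dividing $D$, with $e>0$. Locally $\varphi=\alpha_p\Nm(\nu)-Dab$. The density of $ab=c$ is $(1-1/p)(1+\operatorname{ord}_pc)$. Hence $\delta_p=p^e(1-1/p)\sum_{j\geq e}\mu_j$, where $\mu_j$ is the measure of the set of $\nu$ with $\alpha_p\Nm(\nu)\equiv N\bmod p^j$. The local norm character has conductor $p^e$. So $\mu_j=p^{-j}$ for $j<a_p+e$, and $\mu_j=(1+\eta_p(N,D)_p)p^{-j}$ otherwise. Thus $\delta_p=1+\eta_p(N,D)_pp^{-a_p}$.
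\end{proof}

For $S=\emptyset$ this is the classical formula for the volume of Hirzebruch--Zagier curves \cite[Chapter V]{vdG88}.

\subsection{Borcherds products}
We call a divisor \emph{principal} if a positive multiple of it is the divisor of a meromorphic modular form for a subgroup of finite index.

Let $Z$ be principal, effective and $\Orth^+(M)$-invariant, with $w(Z)\in\ZZ$. Extracting a root on $\HH\times\HH$ gives a function $\Psi_Z$ with divisor $Z$. By Koecher's principle it is a modular form of weight $w(Z)$ for $\Orth^+(M)$ with a character. The value of this character on a reflection is $(-1)^m$, where $m$ is the multiplicity of the mirror in $Z$. Therefore $\Psi_Z\in M_*(W(M))$ whenever all mirrors have even multiplicity in $Z$.

For $M=L_{5,q}$ we define $T_N$ using $K=M^\vee$ and $\varphi=-5qQ$.

\begin{proposition}\label{prop:borch}
For the $14$ lattices of Theorem \ref{MTH}, every $T_N$ is principal.
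\end{proposition}

\begin{proof}
Let $\ell$ be the level of $M$, which is $D$ or $5q$. By \cite[Theorem 13.3]{Bor98} and \cite[Theorem 3.1]{Bor99}, it suffices to show that $\sum_\gamma c(\gamma,N/\ell)=0$ for every cusp form $(f_\gamma)_{\gamma\in M^\vee/M}$ of weight 2 for the dual Weil representation, where $c(\gamma,\cdot)$ are the coefficients of $f_\gamma$. This sum is the $N$-th coefficient of
$$
G(\tau)=\sum_\gamma f_\gamma(\ell\tau)\in S_2(\Gamma_0(\ell),\chi_D).
$$
We show that $G=0$. By the dimension formula of \cite{CO77}, the space is zero for $\ell=5,8,10,12,13,15,21$. For $\ell=24,28,33,60,69$ it has dimension $2,2,2,8,6$ respectively, and in these five cases $M=L_D^-$.

Consider the factorizations $D=D_1D_2$ given by
$$
(D_1,D_2)=(-8,-3),\ (-7,-4),\ (-11,-3),\ (-15,-4),\ (-20,-3),\ (-23,-3).
$$
In each case the prime dividing $D_2$ splits in $\QQ(\sqrt{D_1})$, so there are two ideals $\mathfrak f$ with quotient ring $\ZZ/D_2\ZZ$. For each of them, the map $(\alpha)\mapsto\chi_{D_2}(\alpha\bmod\mathfrak f)\,\alpha$ extends to a Hecke character in $h(D_1)$ ways. We obtain $2h(D_1)=2,2,2,4,4,6$ newforms in $S_2(\Gamma_0(D),\chi_D)$ with complex multiplication by $\QQ(\sqrt{D_1})$. These newforms therefore form bases of the five spaces.

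Let $g$ be one of these newforms, attached to $D_1$, and consider only coefficients of index prime to $D$. Twisting by $\chi_{D_1}$ fixes $g$ and takes no other newform to $g$. The coefficients of $G$ are supported on integers congruent to $-\Nm(\nu)$ modulo $D$, and on these $\chi_{D_1}$ takes the value $\chi_{D_1}(-1)=-1$. So the twist takes $G$ to $-G$. Distinct systems of Hecke eigenvalues are linearly independent, hence $g$ has coefficient zero in $G$.
\end{proof}

For $M=L_D^\pm$ we also use Hecke's Eisenstein series $\cE\in M_2(\Orth^+(M))$. It is the additive lift \cite[Theorem 14.3]{Bor98} of the Eisenstein series of weight 2 for the Weil representation, and it does not vanish at the cusp defined by $U$.

\section{Free algebras of modular forms}\label{Sec:free}
In this section we prove Theorem \ref{MTH} (1). In every case $W(M)$ is an infinite normal subgroup of $\Orth^+(M)$, so it has finite index by Margulis' normal subgroup theorem. We write $R$ for the sum of its mirrors.

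\subsection{The lattices $L_D^\pm$}
For $L_5^+$, the algebra $M_*(\Orth^+(M))$ consists of the symmetric Hilbert modular forms of even weight. It is free with weights $2,6,10$ by \cite{Gun63}, and $\Orth^+(M)=W(M)$ by Lemma \ref{lem:nec}.

In general we write the vectors of $M^\vee=U\oplus D^{-1/2}\cO_D$ as triples $(a,b,\nu)\in\ZZ^2\times\cO_D$, so that
$$
\varphi(a,b,\nu)=\pm\Nm(\nu)-Dab.
$$
Let $v\in M^\vee$ be primitive with $\varphi(v)=N>0$. Its reflection is $x\mapsto x+(D/N)(x,v)v$, which preserves $M$ if and only if $(D/N)v\in M$. This forces $N\mid D$. Conversely, if $N\mid D$ then $N\mid\Nm(\nu)$. All primes dividing $N$ are ramified, so $\nu\sqrt D/N\in\cO_D$ and $(D/N)v\in M$. Consequently
$$
R=\sum_{N\mid D,\ 4N\nmid D}T_N.
$$

The following table is computed from \eqref{eq:weight}, with the values of $\zeta_F(-1)$ listed in \S\ref{Sec:fields}. Empty divisors are omitted from $R$. In the columns $f,g,h$, a divisor $Z$ stands for $\Psi_Z$. All these forms lie in $M_*(W(M))$, and the divisors of $f$ and $g$ have no common component.
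$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|ccc|c}
M&R&w(R)&f&g&h&\text{weights}\\ \hline
L_8^+&T_4+T_8&5+9&2T_1&2T_2&\cE&4,6,2\\
L_{12}^+&T_4+T_6+T_{12}&5+6+3&2T_1&2(T_4-T_1)&\cE&4,6,2\\
L_{13}^+&T_1+T_{13}&1+7&2T_1&T_4-T_1&\cE&2,2,2\\
L_{21}^+&T_1+T_7+T_{21}&1+4+3&2T_1&T_4-T_1&\cE&2,2,2\\
L_{24}^-&T_8+T_{12}+T_{24}&3+1+6&2T_2&2T_6&2T_{12}&2,4,2\\
L_{28}^-&T_{14}+T_{28}&3+5&T_3&T_6&T_{10}&2,3,1\\
L_{33}^-&T_{11}+T_{33}&2+4&T_2&T_6&\cE&1,2,2\\
L_{69}^-&T_{23}+T_{69}&2+4&T_5&T_{11}&T_{14}&1,2,1\\ \hline
L_{12}^-&T_2+T_6+T_{12}&3+1+10&2T_2&2T_6&H&6,2,4\\
L_{21}^-&T_3+T_{21}&2+8&2T_3&T_6&T_{14}&4,1,3\\
L_{60}^-&T_6+T_{20}+T_{30}+T_{60}&1+1+1+5&2T_6&2T_{30}&2T_{20}&2,2,2
\end{array}
$$
For $L_{12}^-$, the form $H$ is the Rankin--Cohen bracket
$$
H=\Psi\,\partial_1\partial_2\Psi-\partial_1\Psi\,\partial_2\Psi=\Psi^2\,\partial_1\partial_2\log\Psi,\qquad\Psi=\Psi_{T_6}.
$$
The form $\Psi$ has weight 1 and a quadratic character on $W(M)$, so $H\in M_4(W(M))$.

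Except for $L_{33}^-$, the three weights in each row add up to $w(R)-2$. By Proposition \ref{prop:jac} and Lemma \ref{lem:ind}, it is then enough to find a common zero of $f$ and $g$ at which $h$ does not vanish.

\subsubsection{The first eight rows}
We take the cusp defined by $(1,0,0)$. If $N=\pm\Nm(\nu)$, with the sign of the lattice, then the primitive vector $(1,0,\nu)$ defines a component of $T_N$ through this cusp. For the lattices $L_D^+$ we use $\nu=1$, $2$ and $2+\sqrt2$. For $D=24,28,33,69$ we use respectively
$$
2+\sqrt6,\ \sqrt6;\qquad2+\sqrt7,\ 1+\sqrt7;\qquad\tfrac{5+\sqrt{33}}2,\ \tfrac{3+\sqrt{33}}2;\qquad\tfrac{7+\sqrt{69}}2,\ \tfrac{5+\sqrt{69}}2.
$$
Hence $f$ and $g$ vanish at the cusp, whereas $\cE$ does not.

By Witt's theorem, $T_N$ reaches a cusp only if $\pm N$ is a norm from $F$. The numbers $-12$, $-10$, $-14$ are not norms for $D=24,28,69$ respectively. So $h$ is non-zero at the cusp in these rows too.

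\subsubsection{The last three rows}
We take the point of $\cD(M)$ orthogonal to the following vectors $v_1,v_2$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
M&v_1&v_2&\varphi(xv_1+yv_2)\\ \hline
L_{12}^-&(0,0,1+\sqrt3)&(1,-1,3+\sqrt3)&2x^2+6y^2\\
L_{21}^-&(0,0,\frac{3+\sqrt{21}}2)&(1,-1,\frac{9+\sqrt{21}}2)&3x^2-3xy+6y^2\\
L_{60}^-&(0,0,3+\sqrt{15})&(1,-2,15+3\sqrt{15})&6x^2+30y^2
\end{array}
$$
Each pair spans a primitive sublattice of $M^\vee$. So the components of $T_N$ through the point correspond to the representations of $N$ by the binary form, up to sign. In particular $f$ and $g$ vanish there.

The second form does not represent 14 and the third does not represent 20, so $h\neq0$ in these two cases. In the first case exactly one component of $T_6$ passes through the point. It is the graph of an automorphism of $\HH$, so $H=-\partial_1\Psi\,\partial_2\Psi\neq0$ at the point.

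\subsubsection{The case of $L_{33}^-$}
We have seen that $f,g,\cE$ are algebraically independent. Their Jacobian $J$ has weight 7, so $\psi=J/\Psi_R$ is a non-zero element of $M_1(W(M))$.

Let $C$ be a component of $T_2$ through the cusp. The function $g/\cE$ is not identically zero on $C$ and tends to zero at the cusp, so it is not constant on $C$. As $f$ has a simple zero along $C$, it follows that $J$ does not vanish identically on $C$. Thus $\psi$ is not a multiple of $f$, and the forms $\psi$ and $f$ of weight 1 are algebraically independent. At least one of $g$ and $\cE$ is transcendental over $\CC(\psi,f)$. Proposition \ref{prop:jac} now applies with weights $1,1,2$.

\subsection{The lattices $L_{5,q}$}
In similar coordinates on $M^\vee$ we have $\varphi(a,b,\nu)=q\Nm(\nu)-5ab$. Let $T'_N$ be the part of $T_N$ coming from the invariant sublattice $M^\vee\cap M[1/5]$, which is defined by $a\equiv b\equiv0\bmod q$.

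The conditions $q\mid a$ and $q\mid b$ separately define the duals of two overlattices $M'$ and $M''$ isomorphic to $L_5^+$. We have $T'_q=T_1(M')+T_1(M'')-T_q$, so $T'_q$ is principal.

Write $w_5(N)$ for the weight of $T_N$ on $L_5^+$. For $N=1,5,6,10,15,30$ it equals $5,15,10,10,20,30$. Let $q\nmid N$. The density at $q$ of $\varphi=N$ is $1-1/q$, and that of $\Nm(\nu)-5qab=N$ is $1+1/q$. Both forms have determinant $125q^2$, so \eqref{eq:siegel} gives
$$
w(T_N)=\frac{w_5(qN)}{q^2+1},\qquad w(T'_{qN})=\frac{q+1}{q^2+1}\,w_5(N).
$$

A primitive vector $v$ with $\varphi(v)=N$ is reflective if and only if $(5q/N)v\in M$. Since $\varphi$ does not represent 1 modulo 5, we get $R=T_5+T'_q+T'_{5q}$. Its weight is $2+3+9=14$ for $q=2$ and $2+2+6=10$ for $q=3$.

For $q=2$ we take the forms with divisors $2T'_2$, $2T_5$, $T_3$, of weights $6,4,2$. The vectors $(0,0,1)$ and $(1,-1,0)$ span a primitive sublattice with form $2x^2+5y^2$, which does not represent 3.

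For $q=3$ we take the forms with divisors $2T'_3$, $T_{10}$, $T_2$, of weights $4,3,1$. The vectors $(0,0,1)$ and $(1,-2,0)$ give the form $3x^2+10y^2$, which does not represent 2.

In both cases Lemma \ref{lem:ind} and Proposition \ref{prop:jac} apply.

\subsection{Comparison of the groups}
The field $F$ is a commensurability invariant, so only the groups with $D=5,12,21$ need to be compared. Their volumes are given by \eqref{eq:volfree}.

For $D=5$, the group $W(L_5^+)$ has the smallest volume and has no mirror with compact image. The compact mirrors of $W(L_{5,q})$ are the components of $T_5$, and they belong to the quaternion algebra of discriminant $5q$. For $D=12$ the two volumes are equal, but the compact mirrors have total weight 3 for $L_{12}^+$ and 1 for $L_{12}^-$. Finally, $W(L_{21}^+)$ has larger volume than $W(L_{21}^-)$, and it contains $-1$ because all its weights are even, while $W(L_{21}^-)$ does not.

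So no inclusion up to conjugacy is possible. This proves Theorem \ref{MTH} (1).

\section{The classification}\label{Sec:class}
Let $\Gamma<\Orth^+(M_0)$ have a free algebra of modular forms, and put $V=M_0\otimes\QQ$. By Lemma \ref{lem:nec} (1), it suffices to show that $\Gamma$ preserves one of the 14 lattices after $Q$ is multiplied by a positive rational number. Let $t$ be the number of primes dividing $D$.

\subsection{Reduction to standard lattices}
The following lemma adapts Borel's description of maximal arithmetic groups \cite{Bo81}. For $p\nmid D$ put $e_p=(p+1)^2/2$ if $p$ splits in $F$, and $e_p=(p^2+1)/2$ if $p$ is inert.

\begin{lemma}\label{lem:red}
There is a finite set $\Sigma$ of primes, not in $S$ and not dividing $D$, with the following properties.
\begin{enumerate}
\item $\vol(\Gamma)$ is an integer multiple of
$$
\kappa=\frac{\zeta_F(-1)}{2^t}\prod_{p\in S}\frac{(p-1)^2}2\prod_{p\in\Sigma}e_p.
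$$
\item If $\Sigma=\emptyset$, then after rescaling $Q$ the group $\Gamma$ preserves a standard lattice. If $D=5$, $S=\emptyset$ and $\Sigma=\{q\}$ with $q=2$ or $3$, then after rescaling it preserves a lattice isomorphic to $L_{5,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even Clifford algebra $B$ of $V$ is a quaternion algebra over $F$, ramified exactly at the primes above $S$. The group $\Orth(V)$ acts on $B$, and reflections act non-trivially on $F$. An element of $\SO(V)$ acts as conjugation by an element of $B^\times$ whose reduced norm is rational and represents the spinor norm.

For $p\notin S$, the group $\Gamma$ thus acts on the Bruhat--Tits building of $\operatorname{PGL}_2(F\otimes\QQ_p)$. This is a tree, or a product of two trees which the reflections exchange. The orbits are bounded, so there is a fixed point. Let $\Sigma$ be the finite set of $p\notin S$ for which no vertex is fixed.

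Suppose that $p\mid D$. Rational numbers have even valuation in $F\otimes\QQ_p$, so $\SO(V_p)$ preserves the parity of the vertices. Moreover, $V_p$ is similar to the space of Hermitian $2\times2$ matrices with the determinant form. Transposition is an isometry of determinant $-1$ which fixes a vertex. Hence $\Orth(V_p)$ inverts no edge, and $p\notin\Sigma$.

It follows that $\Gamma$ normalizes an Eichler order $\cR\subset B$ of level $\prod_{p\in\Sigma}p$. Let $\cR^1$ be its group of elements of reduced norm one. By Shimizu's formula (see \cite{Bo81}), the Euler characteristic of $\cR^1/\pm1$ is
\begin{equation}\label{eq:shimizu}
2\zeta_F(-1)\prod_{p\in S}(p-1)^2\prod_{p\in\Sigma}2e_p.
\end{equation}
The spinor norms of $\Gamma\cap\SO(V)$ are positive, and they have even valuation at every $p\nmid D$ outside $S\cup\Sigma$. Since $D$ is a square in $F$, they generate a subgroup of $F^\times/F^{\times2}$ of order dividing $2^{t-1+|S|+|\Sigma|}$. The elements with trivial image in this subgroup act through $\cR^1/\pm1$. The image of $\Gamma\cap\SO(V)$ has index 2 in $\bar\Gamma$, and (1) follows.

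For (2) we use the Hermitian model of $V_p$ at every $p\notin S$. A vertex is the homothety class of a lattice in $(F\otimes\QQ_p)^2$. The Hermitian matrices which are integral in a basis of that lattice form a lattice in $V_p$. It is well defined up to scalars and is similar to $U\oplus(\cO_D\otimes\ZZ_p)$. An isometry fixing the vertex therefore preserves it.

If $p\in\Sigma$ is inert, then $\Gamma$ preserves an edge. We scale the lattices attached to its two ends so that they have the same covolume. Then $\Gamma$ permutes them, and their intersection is similar to $U(p)\oplus(\cO_D\otimes\ZZ_p)$.

For almost all $p$ we may take the local lattice to be $(M_0)_p$. We rescale $Q$ so that all similarity factors become units, and we take the maximal lattice at each $p\in S$. These local lattices define a $\Gamma$-invariant lattice $M$. It is standard if $\Sigma=\emptyset$. In the other case of (2) it lies in the genus of $L_{5,q}$, the invariant at 5 being forced by the product formula. This genus has one class.
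\end{proof}

\subsection{The possible fields}\label{Sec:fields}
\begin{proposition}\label{prop:list}
One of the following holds:
\begin{enumerate}
\item $S=\Sigma=\emptyset$ and $D\in\{5,8,12,13,17,21,24,28,29,33,60,69,77\}$;
\item $S=\emptyset$, $D=5$, and $\Sigma=\{2\}$ or $\{3\}$;
\item $\Sigma=\emptyset$ and $S=\{p\}$, where $(D,p)$ is one of $(13,3)$, $(17,2)$, $(24,5)$, $(28,3)$, $(33,2)$, $(41,2)$, $(65,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:nec} (2) and \ref{lem:red}, the number $1/\kappa$ is an integer. The only local factor of $\kappa$ smaller than 1 is the factor $\frac12$ for $2\in S$.

We have $\zeta_F(-1)=D^{3/2}\zeta_F(2)/4\pi^4$. The Euler product gives $\zeta_F(2)\geq\zeta(4)$, and $\zeta_F(2)\geq\frac53\zeta(4)$ if 2 splits. Hence either $D^{3/2}\leq360\cdot2^t$, or $D\equiv1\bmod8$ and $D^{3/2}\leq432\cdot2^t$. For $t\geq4$ this is impossible, since $D\geq420\cdot11^{t-4}$. There remain 38 discriminants. For these, Siegel's formula
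$$
\zeta_F(-1)=\frac1{60}\sum_{b^2<D,\ b\equiv D\bmod2}\sigma_1\Big(\frac{D-b^2}4\Big)
$$
gives the following values.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccccccc}
D&5&8&12&13&17&21&24&28&29&33&37&40&41\\
6\zeta_F(-1)&\frac15&\frac12&1&1&2&2&3&4&3&6&5&7&8\\ \hline
D&44&53&56&57&60&61&65&69&73&76&77&85&88\\
6\zeta_F(-1)&7&7&10&14&12&11&16&12&22&19&12&18&23\\ \hline
D&89&92&93&104&105&120&124&129&140&156&165&168&\\
6\zeta_F(-1)&26&20&18&25&36&34&40&50&38&52&44&54&
\end{array}
$$
The local factors of $\kappa$ lie in $\frac12\ZZ$, so the numerator of $\zeta_F(-1)$ must be a power of 2. This leaves 15 discriminants:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccccccc}
D&5&8&12&13&17&21&24&28&29&33&41&60&65&69&77\\ \hline
2^t/\zeta_F(-1)&60&24&24&12&6&12&8&6&4&4&\frac32&4&\frac32&2&2
\end{array}
$$
The entry in the second row, divided by the product of the local factors, must be an integer. According as $p\in S$, $p\in\Sigma$ is split, or $p\in\Sigma$ is inert, the local factor is
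$$
\tfrac12,\ \tfrac92,\ \tfrac52\quad(p=2);\qquad2,\ 8,\ 5\quad(p=3);\qquad8,\ 18,\ 13\quad(p=5);\qquad18,\ 32,\ 25\quad(p=7).
$$
For $p\geq11$ it is 50 or larger than 60. Among the 15 fields, 2 splits for $D=17,33,41,65$, the prime 3 splits for $D=13,28$, and 5 splits for $D=21,24,29,41,69$. The primes $2,3,7$ are inert for $D=5$. The list follows.
\end{proof}

In case (2) we are done by Lemma \ref{lem:red}. In the other cases $\Gamma$ preserves a standard lattice $M$.

\subsection{Integrality of weights}
Let $S=\{p\}$. Replacing $Q$ by $pQ$ and $M_p$ by the new maximal lattice gives a standard lattice with the same orthogonal group. Each $\eta_l$ is multiplied by $(p,D)_l$. For $(D,p)=(24,5)$, $(28,3)$, $(33,2)$, $(65,2)$ this changes both signs, so by \eqref{eq:prod} we may assume $\eta=(-,+)$.

Apart from the lattices of Theorem \ref{MTH}, Proposition \ref{prop:list} and \eqref{eq:prod} then leave 18 cases. For 16 of them, \eqref{eq:weight} gives the following weights.
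$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{ccccc|ccccc}
D&S&\eta&N&w(T_N)&D&S&\eta&N&w(T_N)\\ \hline
17&\emptyset&(+)&2&3/2&13&\{3\}&(-)&2&1/2\\
24&\emptyset&(+,+)&1&2/3&24&\{5\}&(-,+)&4&1/4\\
28&\emptyset&(+,+)&2&3/4&28&\{3\}&(-,+)&2&1/8\\
29&\emptyset&(+)&1&1/3&33&\{2\}&(-,+)&3&1/3\\
33&\emptyset&(+,+)&1&1/3&41&\{2\}&(-)&3&1/4\\
60&\emptyset&(+,+,+)&1&1/3&65&\{2\}&(-,+)&3&1/4\\
60&\emptyset&(-,+,-)&3&2/3&77&\emptyset&(+,+)&1&1/6\\
69&\emptyset&(+,+)&1&1/6&77&\emptyset&(-,-)&7&2/3
\end{array}
$$
In the two cases of the first row, $T_2$ contains no mirror and its weight is not an integer. In the other cases the weight is not in $\frac12\ZZ$. So all 16 contradict Lemma \ref{lem:nec} (3).

\subsection{The two remaining cases}
\subsubsection{The case $D=60$, $S=\emptyset$, $\eta=(+,-,-)$}
Here $M$ is the sum of $U$ and the ideal $(2,1+\sqrt{15})$ with the form $\frac12\Nm$. In suitable coordinates on $M^\vee$,
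$$
\varphi=2x^2+2xy-7y^2-60ab.
$$
The divisors $T_2$ and $T_{12}$ have weight $\frac12$, so they are not empty. Since 24 is not a norm from $F$, the divisor $T_{12}$ reaches no cusp. By Lemma \ref{lem:nec} (4), they meet in $\cD(M)$. So there are vectors $v_1,v_2\in M^\vee$ for which
$$
\varphi(rv_1+sv_2)=2r^2+\beta rs+12s^2
$$
is positive definite.

Both vectors have even $y$-coordinate, because their values are even. This gives $4\mid\beta$, so the discriminant $\beta^2-96$ is $-96$, $-80$ or $-32$. But $\varphi$ has rank one modulo 3 and modulo 5, so the discriminant must be divisible by 15. This is a contradiction.

\subsubsection{The case $D=17$, $S=\{2\}$}
By \eqref{eq:weight}, $w(T_3)=1$ and $w(T_5)=2$. The vectors of $K$ on which $\varphi$ is even form the corresponding lattice for $(V,Q/2)$. So $T_6$ is the divisor $T_3$ of another standard lattice with the same invariants, and $w(T_6)=1$. None of these three divisors contains a mirror. By Lemma \ref{lem:nec} (3), they are divisors of elements of $M_*(\Gamma)$.

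Thus the generators have weights $1,1,c$ for some $c$, and we may take the first two to have divisors $T_3$ and $T_6$. Their common zeros form a single point of $X_\Gamma=\cD(M)/\Gamma$. In other words, $T_3\cap T_6$ is a single orbit $\Gamma z$.

The point $z$ is orthogonal to vectors $v_1,v_2\in K$ on whose span $\varphi$ is a positive definite form $3r^2+\beta rs+6s^2$. Since $\varphi$ has rank one modulo 17, the discriminant $\beta^2-72$ is divisible by 17, so $\beta=\pm2$. The discriminant $-68$ is fundamental, so $v_1,v_2$ span a primitive sublattice. This form does not represent 5. Hence the form of weight 2 with divisor $T_5$ does not vanish at $z$, and $c\leq2$.

By \eqref{eq:volfree} we have $\vol(\Gamma)=1/c$. On the other hand, $\Orth^+(M)$ contains the image of $\cR^1$, which has volume $\frac13$ by \eqref{eq:shimizu}. So $\vol(\Orth^+(M))=1/(3m)$ for an integer $m$, and the index $3m/c$ of $\bar\Gamma$ in $\Orth^+(M)/\pm1$ is divisible by 3. The group $\Orth^+(M)$ preserves $T_3\cap T_6=\Gamma z$, so its stabilizer of $z$ contains an element of order 3.

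This element preserves the rational plane spanned by $v_1,v_2$ and its orthogonal complement. Their discriminants are $-17$ and $-1$ modulo squares. But a rational plane with an isometry of order 3 has discriminant $-3$ modulo squares. This contradiction completes the proof of Theorem \ref{MTH}. \qed

\begin{remark}
The weights in \S\ref{Sec:free} were found without using the volume of $W(M)$, so Lemma \ref{lem:red} gives a check on them. The value of \eqref{eq:volfree} is $3\kappa$ for $L_{13}^+$ and $L_{21}^+$, is $2\kappa$ for $L_{33}^-$, and is $\kappa$ for the other eleven lattices.
\end{remark}

\end{document}
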